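# Persistence of the diffuse scattering fine structure of equiatomic alloys through the ordering region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the short-range-order scattering of an equiatomic alloy with pair interactions of arbitrary sign. They involve one small parameter $\varepsilon$, of order $\ell^{-3}\ln\ell$ for a CuAu-type interaction of range $\ell$. The exact intensity is nowhere below a Ginzburg-Landau profile with temperature-independent gradient coefficients, and its mean relative excess is $O(\varepsilon^2)$. This remains true at and just below the mean-field instability, where perturbation theory fails. Above the instability a pointwise bound of optimal order is obtained. At a fixed distance from the instability the relative drift of the peak splitting is $O(\ell^{-6}\ln\ell)$. The antiphase length-scale, measured at any fixed relative resolution, stays finite throughout the interval in which order develops.

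---

The diffuse superlattice peaks of disordered Cu-Au alloys are split into satellites, whose separation defines an antiphase length-scale. Reichert et al. [1] found that in Cu$_3$Au the separation shrinks on cooling, and proposed that this length diverges at the transition. Malis et al. [2] saw no such divergence in equiatomic CuAu. Between 410 and 600°C the splitting hardly changed, and the profiles could be fitted with a Gaussian Ginzburg-Landau model. That model fixes the splitting by assumption, so it cannot decide whether fluctuations move or merge the satellites closer to the instability.

Fluctuations can do both. Ozoliņš et al. [3] traced the drift in Cu$_3$Au to configurational entropy. Tsatskis related it to the wavevector dependence of the self-energy [4] and predicted that the satellites may coalesce [5]. He also noted that the leading high-temperature correction vanishes at equiatomic composition. His expansions, like the $\gamma$-expansion [6] and the ring approximation [7], come without remainder estimates, and they are not controlled near the instability. Rigorous work on long-range interactions gives the limiting free energy for either sign [8] and near-critical fluctuations for ferromagnetic couplings [9]. Ferromagnetic couplings, however, cannot produce a split peak.

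This paper proves a two-sided bound on the scattering for competing interactions that holds through the critical region. To our knowledge it is the first such bound. It turns the line shape assumed in Ref. [2] into a theorem for a class of lattice models, and extends the absence of a divergence to temperatures at and below the instability. The results are asymptotic in $\varepsilon$, and their bearing on real CuAu is discussed at the end.

Consider a periodic Bravais lattice of $N$ sites, with occupation variables $\sigma_x=\pm1$ and statistical weight

$$\exp\Big(\tfrac12\sum_{x,y}J_{x-y}\sigma_x\sigma_y+b\sum_x\sigma_x\Big),\qquad J_r=J_{-r},\quad J_0=0. \tag{1}$$

The concentration $c$ is given by $m=\langle\sigma_x\rangle=2c-1$. For any field $G_x$ put $G_k=N^{-1/2}\sum_xe^{ik\cdot x}(G_x-\langle G_x\rangle)$, and let $\int$ denote the average over the Brillouin zone. The intensity $S(k)=\langle|\sigma_k|^2\rangle$ includes any superlattice reflections and obeys $\int S=1-m^2$. At $c=1/2$ it is in Laue units.

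Let $J(k)=\sum_rJ_re^{ik\cdot r}$ satisfy $|J(k)|\le K$. Write $\lambda=\max J(k)=T_1/T$, where $T_1$ is the mean-field instability temperature of the equiatomic alloy. The small parameter is any $\varepsilon>0$ for which

$$\lambda\le1+\varepsilon,\qquad \int\frac{J(k)^2}{1+2\varepsilon-J(k)}\le\varepsilon,\qquad \sum_r|J_r|^3\le\varepsilon^2,\qquad m^2\le\varepsilon. \tag{2}$$

These conditions do not involve $\sum_r|J_r|$, so oscillating $r^{-3}$ tails are allowed. Below, $C$ denotes constants that depend only on $K$ and may change from line to line. All estimates are uniform in $N$ and $k$.

The main result is the following. *If (2) holds with $\varepsilon\le1/C$, there is a number $\mu>\lambda$, with $1\le\mu\le1+C\varepsilon$, such that*

$$[\mu-J(k)]\,S(k)\ge1\quad\text{for every }k,\qquad \int[\mu-J(k)]\,S(k)\le1+C\varepsilon^2. \tag{3}$$

*If in addition $1-\lambda\ge C\varepsilon$, then for every $k$*

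$$0\le\mu-J(k)-\frac1{S(k)}\le\frac{C\varepsilon^2}{1-\lambda}. \tag{4}$$

The profile $1/(\mu-J)$ has the Krivoglaz-Clapp-Moss form [10]. Since $TJ(k)$ is independent of temperature, its expansion about a superlattice point gives the line shape of Ref. [2] with constant gradient coefficients.

The proof starts from the local quantities

$$h_x=b+\sum_yJ_{x-y}\sigma_y,\quad t_x=\tanh h_x,\quad v_x=1-t_x^2,\quad \psi_x=\sigma_x-t_x,\quad g_x=h_x-t_x.$$

Site labels are dropped in single-site averages. Let $f^x$ be the function $f$ with $\sigma_x$ reversed, and let $\partial_xf=\sigma_x(f-f^x)/2$, which does not depend on $\sigma_x$. Averaging over $\sigma_x$ with the other sites fixed gives a form of Callen's identity [11],

$$\langle\psi_xf\rangle=\langle v_x\,\partial_xf\rangle. \tag{5}$$

In particular $\langle t\rangle=m$ and $\langle\psi_x\sigma_y\rangle=D\delta_{xy}$, where $D=1-\langle t^2\rangle$. Taylor's theorem gives, in every configuration,

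$$\partial_xt_y=J_{x-y}v_y+2J_{x-y}^2\sigma_xt_yv_y+O(|J_{x-y}|^3). \tag{6}$$

From (2) we also have $\kappa\equiv\sum_rJ_r^2\le C\varepsilon$ and $|J_r|\le\varepsilon^{1/2}$.

The central step is to show that the local polarization remains small even in the critical region:

$$A\equiv\langle t^4\rangle^{1/2}\le C\varepsilon. \tag{7}$$

Set $\rho=1+M\varepsilon$, where $M\ge2$ will be fixed shortly, and take $\varepsilon$ small enough that $\rho\le2$. Until $M$ is fixed, no constant depends on it. Define

$$w(k)=\frac{J(k)}{\rho-J(k)},\qquad z_y=\sum_xw_{y-x}\psi_x.$$

We have $\rho-J\ge(M-1)\varepsilon$, $\rho-J\ge|1-J|$ and $\rho w=J+J^2/(\rho-J)$. Treating $w_x$ as a vector and $J$ as a matrix, we therefore obtain from (2)

$$w\cdot(1-J)w\le\varepsilon,\qquad \|w\|^2\le\frac1{M-1},\qquad \|(1-J)w\|^2\le\kappa,\qquad |w_x|\le2\varepsilon^{1/2}. \tag{8}$$

We first bound $z=z_0$ in terms of $t$. Put $d_x=\partial_xz$, $p_x=t_x^2w_x$ and $U=\varepsilon+\sum_xw_x^2t_x^2$, so that $\|p\|^2\le p\cdot w\le U$. By (6),

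$$d=(1-J)w+Jp+\theta,\qquad |\theta_x|\le C\sum_yJ_{x-y}^2|w_y|.$$

Thus $\|\theta\|\le C\kappa\|w\|\le C\varepsilon$ and $\|d\|^2\le CU$. Moreover, by (8),

$$\sum_xw_xv_xd_x=w\cdot(1-J)w-2p\cdot(1-J)w+p\cdot w-p\cdot Jp+(w-p)\cdot\theta\le CU.$$

Applying (5) with $f=z^3$ gives

$$\langle z^4\rangle=\sum_xw_x\big\langle v_x(3z^2d_x-6\sigma_xzd_x^2+4d_x^3)\big\rangle\le C\big\langle z^2U+\varepsilon^{1/2}|z|U+\varepsilon^{1/2}U^{3/2}\big\rangle.$$

Since $\varepsilon\le U$, the right side is at most $C\langle z^2U+U^2\rangle$. The Schwarz and Minkowski inequalities now yield

$$\langle z^4\rangle^{1/2}\le C\langle U^2\rangle^{1/2}\le C\Big(\varepsilon+\frac{A}{M-1}\Big). \tag{9}$$

We next bound $t$ in terms of $z$. Let $\zeta=z+m$ and $u=t-\zeta$, so that $\langle u\rangle=0$. Because $h=b+Jt+(\rho-J)z$, the fluctuating part of $h-\rho t$ is $\Phi=-(\rho-J)u$. The matrix $\rho-J$ is positive and bounded by $2+K$. Translation invariance then gives $\langle\Phi u\rangle\le-\langle\Phi^2\rangle/(2+K)$. With $h-\rho t=g-M\varepsilon t$, this reads

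$$\langle gt\rangle\le\langle g\zeta\rangle+M\varepsilon\langle tu\rangle-\frac{\langle\Phi^2\rangle}{2+K}. \tag{10}$$

The variance of $h$ is $\int J^2S\le K^2$, and $|\langle\tanh h\rangle|\le1/2$. Chebyshev's inequality therefore gives $|\langle h\rangle|\le3K+2$, and so $|g|\le|h|\le|\Phi|+C$. The series $g=t^3/3+t^5/5+\cdots$ shows that $gt\ge t^4/3$. We claim that in every configuration

$$g\zeta\le\tfrac12gt+\frac{\Phi^2}{2+K}+C\zeta^4. \tag{11}$$

If $|\zeta|\le|t|/2$, the first term suffices. If $|\zeta|>|t|/2$ and $|t|\le1/2$, then $|g|\le|t|^3\le8|\zeta|^3$. In the remaining case $|\zeta|>1/4$, so $|g\zeta|\le4|\Phi|\zeta^2+C\zeta^4$, and (11) follows on completing the square.

Inserting (11) into (10) gives

$$A^2/6\le C\langle\zeta^4\rangle+M\varepsilon\langle t^2+|t\zeta|\rangle,$$

and hence $A\le C(\langle\zeta^4\rangle^{1/2}+M\varepsilon)$. With (9) and $m^2\le\varepsilon$ this becomes

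$$A\le CM\varepsilon+\frac{CA}{M-1}.$$

Fixing $M$ so that $C/(M-1)\le1/2$ proves (7).

Equation (7) determines the spectrum $\Psi(k)=\langle|\psi_k|^2\rangle$. On a single site $\langle\psi^2\rangle=D$. For $x\ne y$, Eqs. (5) and (6) give

$$\langle\psi_x\psi_y\rangle=-J_{x-y}\langle v_xv_y\rangle-2J_{x-y}^2\langle\sigma_xv_xt_yv_y\rangle+O(|J_{x-y}|^3).$$

Writing $\sigma_x=t_x+\psi_x$ and using (5) again shows that the second average is $O(\langle t^2\rangle+|J_{x-y}|)$. The last two terms thus have absolute sum $O(\varepsilon^2)$ over $y$.

In the first term $\langle v_xv_y\rangle=D^2+\mathrm{Cov}(t_x^2,t_y^2)$. The covariance contributes the convolution of $J(k)$ with the spectrum of $t^2$. That spectrum is nonnegative and has total weight at most $\langle t^4\rangle$, so the contribution is at most $K\langle t^4\rangle$ in magnitude. Hence, for some $C_1$ depending only on $K$,

$$\big|\Psi(k)/D^2-1/D+J(k)\big|\le C_1\varepsilon^2. \tag{12}$$

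We can now prove (3). Since $\langle\psi_k\sigma_k^*\rangle=D>0$, we have $S(k)>0$ and

$$R(k)\equiv\min_\nu\langle|\psi_k-\nu\sigma_k|^2\rangle=\Psi(k)-D^2/S(k)\ge0.$$

With $\mu=1/D+C_1\varepsilon^2$, Eq. (12) gives

$$0\le\mu-J(k)-1/S(k)\le R(k)/D^2+2C_1\varepsilon^2. \tag{13}$$

This establishes the first half of (3) and $\mu>\lambda$. The other bounds on $\mu$ follow from (7).

For the second half, note that $h_x$ does not depend on $\sigma_x$ and that $g$ is an increasing function of $t$. Therefore

$$\int JS=\mathrm{Cov}(\sigma,h)=\mathrm{Cov}(t,h)\ge\mathrm{Var}\,t=1-D-m^2.$$

Using $\int S=1-m^2$ and $\mu\ge1$, we find

$$\int(\mu-J)S\le\mu-1+D=1+\frac{\langle t^2\rangle^2}{D}+C_1\varepsilon^2.$$

The terms of order $\varepsilon$ have cancelled, and (3) follows from (7).

The pointwise result (4) requires a bound on $R(k)$. We obtain it from the spectral gap of the heat-bath generator $Lf=\sum_x\psi_x\partial_xf$, by the two-spin method that Wang [12] used for spin glasses. The estimate needed here is short enough to derive.

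The operator $L$ is self-adjoint and annihilates only constants. With $f_x=\partial_xf$ and $f_{xy}=\partial_x\partial_yf$,

$$\langle fLf\rangle=\sum_x\langle v_xf_x^2\rangle,\qquad \langle(Lf)^2\rangle=\langle fLf\rangle+\sum_{x\ne y}\langle\psi_xf_x\psi_yf_y\rangle.$$

Apply (5) at $x$ and then at $y$, using the product rule $\partial_x(GH)=G\,\partial_xH+H^x\partial_xG$. The result is

$$\langle\psi_xf_x\psi_yf_y\rangle=\big\langle v_yv_x^yf_{xy}^2+f_xf_{xy}(v_y\partial_yv_x+2\sigma_xv_x\partial_xt_y)-v_xf_xf_y\partial_xt_y\big\rangle.$$

Because $|d\ln v/dh|\le2$ and $|J_r|\le1$, we have

$$v_x^y\ge v_x/C,\qquad |\partial_yv_x|\le C|J_{x-y}|v_x,\qquad \partial_xt_y=J_{x-y}v_y[1+O(|J_{x-y}|)].$$

Minimizing over $f_{xy}$ leaves

$$\langle\psi_xf_x\psi_yf_y\rangle\ge-J_{x-y}\langle v_xf_xv_yf_y\rangle-CJ_{x-y}^2\langle v_xf_x^2+v_yf_y^2\rangle.$$

The largest eigenvalue of $J$ is $\lambda\ge0$, and $v_x\le1$. Summation thus gives $\langle(Lf)^2\rangle\ge(1-\lambda-C\kappa)\langle fLf\rangle$. Taking $f$ to be an eigenfunction shows that $L$ has a gap $\gamma\ge(1-\lambda)/2$ whenever $1-\lambda\ge C\varepsilon$.

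Now $\psi_k=[1-J(k)]\sigma_k+g_k$, so $R(k)\le\langle|g_k|^2\rangle$. By (6), $\partial_xg_y=J_{x-y}t_y^2+O(J_{x-y}^2)$. Hence

$$R(k)\le\frac1\gamma\sum_x\langle|\partial_xg_k|^2\rangle\le\frac{2K^2\langle t^4\rangle+C\kappa^2}{\gamma}\le\frac{C\varepsilon^2}{1-\lambda}.$$

Together with (13), this proves (4).

We now apply these bounds to the CuAu geometry. Take the fcc lattice with $c=1/2$ and $J=\lambda\varphi$, where $\varphi$ is independent of temperature and $\max\varphi(k)=1$. The interaction has range $\ell$:

$$|\varphi_r|\le a\ell^{-3},\qquad \varphi_r=0\ \text{ for }|r|>\ell.$$

Measure $q=\ell(k-X)$ from the nearest (100)-type point $X$, and resolve it into the ordering component $q_{ord}$ and the two-dimensional modulation component $q_{mod}$. Let $\varphi$ attain its maximum at a satellite $q_s$ in the modulation plane, with $0<|q_s|=q_0\le1$. We assume

$$1-\varphi\ge a^{-1}\big[q_{ord}^2+(q_{mod}^2-q_0^2)^2\big]\qquad\text{wherever }\varphi\ge\tfrac12, \tag{14}$$

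$$1-\varphi\le a\big[q_{ord}^2+q_0^2|q_{mod}-q_s|^2\big]\qquad\text{for }|q_{ord}|\le q_0^2,\ \ |q_{mod}-q_s|\le q_0. \tag{15}$$

These conditions cover the ring of maxima in the model of Ref. [2] as well as four separate satellites. The commensurate instability lies at $T_0=T_1\varphi(X)$, and $(T_1-T_0)/T_1$ is of order $q_0^4$.

From here on, constants may depend on $a$, the range $\ell$ is large, and $\frac12\le\lambda\le1+1/C$. We let $N\to\infty$ at fixed $\ell$. The bounds pass to any such limit, in which $S$ may contain Bragg peaks. The intensity integrated over a set $W$ is written $I(W)$, with $I=1$ for the whole zone.

By (14), for $s\le\frac12$ the set $1-\varphi\le s$ occupies at most a fraction $C\ell^{-3}s$ of the zone. Each shell $s<1-\varphi\le2s$ therefore contributes $O(\ell^{-3})$ to the integral in (2). So does the region $\varphi<\frac12$, because $\int\varphi^2\le C\ell^{-3}$. Summing over dyadic shells shows that (2) holds with

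$$\varepsilon=\max(\varepsilon_0,\lambda-1),\qquad \varepsilon_0=C\ell^{-3}\ln\ell. \tag{16}$$

Three consequences follow.

The first locates the onset of order. *For $T\ge T_1$ the whole peak region $\varphi\ge\frac12$ has intensity at most $C\varepsilon_0$. For $\lambda-1\ge C\varepsilon_0$ the much smaller region $1-\varphi\le C(\lambda-1)$ has intensity at least $(\lambda-1)/2$.*

For the upper bound, (3) gives $S\ge1/\mu+J/\mu^2$. Since $\int J=0$ and the peak region has volume $O(\ell^{-3})$, the intensity outside it is at least $1/\mu-C\ell^{-3}\ge1-C\varepsilon_0$.

For the lower bound, (3) and $\mu\ge\lambda$ give, for $\varepsilon_0\le s\le\frac12$,

$$I(1-\varphi>s)\le\frac1\lambda\int_{1-\varphi>s}\Big(1+\varphi+\frac{\varphi^2}{1-\varphi}\Big)+\frac{C\varepsilon^2}{s}\le\frac1\lambda+C\varepsilon_0+\frac{C\varepsilon^2}{s}.$$

Choosing $s$ to be a large multiple of $\lambda-1$ proves the claim. The scattering thus acquires a weight proportional to $T_1-T$, as in an ordered phase, within an interval of relative width $O(\varepsilon_0)$ below $T_1$.

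The second consequence is that the splitting survives this interval. Fix a small relative resolution $\eta$. Let the detector accept a cylinder of radius $\eta q_0$ in the modulation plane and half-height $\eta q_0^2$ in the ordering direction. *There is a constant $C_\eta$ such that, whenever*

$$q_0^4\ge C_\eta\,\ell^3\varepsilon^2, \tag{17}$$

*the brightest position of the detector satisfies $\big||q_{mod}|-q_0\big|\le C\eta q_0$.*

To prove this, let $W$ be the cylinder centered on $q_s$. Its volume fraction $\omega$ is of order $\eta^3q_0^4\ell^{-3}$, and by (15), $1-\varphi\le s\equiv2a\eta^2q_0^4$ on it. Since $\ell^3\varepsilon\ge1$, a large $C_\eta$ makes both $\varepsilon/s$ and $\varepsilon^2/\omega$ as small as we wish. Let $W'$ be any translate of $W$ on which $1-\varphi\ge2s$, and put $\Delta=\mu-\lambda$.

If $1-\lambda\ge s$, Eq. (4) gives $1/S\le\Delta+\lambda s$ on $W$ and $1/S\ge\Delta+2\lambda s-C\varepsilon^2/s$ on $W'$. Thus $W$ is brighter. If $1-\lambda<s$, then $\Delta\le2s$, and (3) gives

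$$\frac{I(W)}{I(W')}\ge\frac{\omega}{\omega+C\varepsilon^2}\,\frac{\Delta+2\lambda s}{\Delta+\lambda s}\ge\frac65\,\frac{\omega}{\omega+C\varepsilon^2}>1.$$

The brightest cylinder must therefore meet the set $1-\varphi<2s$, and (14) completes the proof.

Coalescence of the satellites, and with it a divergence of the antiphase length-scale, is thereby excluded throughout the ordering interval once $(T_1-T_0)/T_1\gg\ell^{-3}\ln^2\ell$. For fixed $q_0$ it is excluded down to $(T_1-T)/T_1\sim\ell^{-3/2}$, far below that interval.

The third consequence concerns temperatures well above the instability, as in the measurements of Ref. [2], and involves no detector resolution. *Let $\lambda\le1-\delta$ and $q_0\ge\delta$ for a fixed $\delta>0$. On the modulation scan from $X$ through $q_s$ to $|q_{mod}|=2$, the exact intensity has its maximum at*

$$|q_{mod}|=q_0\big[1+O(\ell^{-6}\ln\ell)\big]. \tag{18}$$

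Constants may now depend on $\delta$. In this range (2) holds with $\varepsilon=C\ell^{-3}$. By (4), $S$ is bounded and $F=(\mu-J)S-1$ is $O(\ell^{-6})$.

To differentiate $F$ we need the decay of correlations. Coupling two heat-bath evolutions that initially differ at site $y$ gives the standard estimate [13]

$$|\partial_ye^{-\tau L}\sigma_x|\le(e^{\tau|J|})_{xy},$$

where $|J|$ is the matrix with entries $|J_{x-y}|$. Differentiating $\mathrm{Cov}(e^{-\tau L}\sigma_0,e^{-\tau L}\sigma_r)$ in $\tau$ and integrating, we obtain

$$|\mathrm{Cov}(\sigma_0,\sigma_r)|\le e^{-2\gamma\tau}+2\tau(e^{2\tau|J|})_{0r}\le e^{-2\gamma\tau}+2\tau e^{C\tau-|r|/\ell}.$$

The last step holds because at least $|r|/\ell$ factors of $|J|$ are needed to connect $0$ to $r$. Taking $\tau$ to be a small multiple of $|r|/\ell$ shows that the Fourier coefficients of $S$, and hence of $F$, are bounded by $Ce^{-|r|/C\ell}$.

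Discarding the coefficients with $|r|>C\ell\ln\ell$ changes $F$ and its gradient by less than $\ell^{-6}$. Bernstein's inequality bounds the gradient of a trigonometric polynomial by its largest frequency times its maximum modulus. It follows that $|\nabla_qF|\le C\ell^{-6}\ln\ell$.

At the maximum of $S$ on the scan, (4) requires $1-\varphi=O(\ell^{-6})$. By (14) the maximum lies within $O(\ell^{-3})$ of $q_s$. Stationarity of $S=(1+F)/(\mu-J)$ then gives

$$\lambda\varphi'=-\frac{(\mu-J)F'}{1+F}=O(\ell^{-6}\ln\ell),$$

where primes denote $q$-derivatives along the scan. At $q_s$ we have $\varphi'=0$ and, by (14), $|\varphi''|\ge8q_0^2/a$. Also $|\varphi'''|\le\sum_r|\varphi_r|\le C$ everywhere. Equation (18) follows.

The published expansions show that the order of (4) is optimal and that the composition matters. In the present notation, the Fourier coefficient of $1/S+J$ at $r\ne0$ is $-2m^2J_r^2+O(T^{-3})$ in general, and $-\frac23J_r^3+O(T^{-4})$ at $m=0$ [4,6]. For a fixed finite-range interaction and $T\to\infty$, the first three conditions in (2) hold with $\varepsilon\propto T^{-3/2}$. At $m=0$ the variation of $1/S+J$ over the zone is then exactly of order $\varepsilon^2$. At fixed $m\ne0$ it is of order $T^{-2}\gg\varepsilon^2$, so the condition on $m$ cannot be dropped.

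There are limits to what these results say about real CuAu. The constants have not been evaluated. The alloy also has strong near-neighbor and many-body interactions, so $\varepsilon$ should not be assumed small for it, and no numerical error bar for the measured splitting follows. Two observations of Ref. [2] remain unexplained here: the temperature dependence of the fitted amplitude divided by $T$, and the difference between the diffuse period of about 13 cells and the CuAuII period of 10. Finally, the onset of order has been located through the integrated intensity. We have not proved that it is a sharp phase transition.

In conclusion, the Ginzburg-Landau line shape of an equiatomic alloy with weak, long-ranged pair interactions is accurate to second order in $\varepsilon$. This holds pointwise at a fixed distance above the mean-field instability, and in the zone average at and just below it. Away from the instability the drift of the splitting is at most of order the inverse square of the number of interacting neighbors, up to a logarithm. Under condition (17) the satellites remain in place while order develops, so the antiphase length-scale does not diverge.

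## Acknowledgments

Several techniques are borrowed. Subtracting the linear field $z$ before making an energy estimate adapts an idea from stochastic quantization [14], applied to ferromagnetic long-range models in Ref. [9]. The moment estimate for $z$ follows Chatterjee's approach to concentration [15]. The inequality $R\ge0$ is of the type introduced by Mermin [16]. No new measurements or simulations were made.
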